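\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\ckO}{\check{\mathcal O}}
\newcommand{\cI}{\mathcal I}
\newcommand{\bo}{\mathbf o}
\newcommand{\wG}{\widetilde G}
\newcommand{\wK}{\widetilde K}
\newcommand{\wL}{\widetilde L}
\newcommand{\wP}{\widetilde P}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Unip}{\mathrm{Unip}^{\mathrm{gen}}_{\ckO}}
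\newcommand{\sgn}{\widetilde{\mathrm{sgn}}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\WF}{WF}

\title{A short proof of the classification of genuine\\ special unipotent representations of spin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reprove the classification, due to Barbasch, Ma, Sun and Zhu, of the genuine special unipotent representations of spin groups, without coherent continuation, cells or Weyl group characters. For real and complex spin groups it comes from one trace of the Casimir operator on a tensor product with the spin representation. For quaternionic spin groups it comes from the fact that a nonzero polynomial cannot vanish to an order exceeding its degree.
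\end{abstract}

\section{Introduction and the main results}

In \cite{BMSZ}, Barbasch, Ma, Sun and Zhu classified the genuine special unipotent representations of spin groups and deduced their unitarity. Their proof begins with a count. It combines the counting theorem of \cite{BMSZ1}, which rests on the theory of cells, with explicit descriptions of coherent continuation representations and Lusztig left cells. The resulting multiplicities are then evaluated type by type. Later work has not replaced this step. Yu's classification for quasi-distinguished dual orbits \cite{Yu} also proves exhaustion by counting, and the unitarity of Arthur packets \cite{AIMV} takes the special unipotent case as an input.

This paper gives a direct proof. The theorems below are those of \cite{BMSZ}, and only the proofs are new. No result of \cite{BMSZ} or \cite{BMSZ1} is used.

\medskip

Fix $m\ge2$ and put $n=\lfloor m/2\rfloor$. Let $G$ be one of the real forms $\Spin(p,q)$ ($p+q=m$) or $\Spin^*(2n)$ ($m=2n$) of $\Spin(m,\C)$. Write $\g_\R$ for its Lie algebra and $\g=\so(m,\C)$. Let $G_0$ be the corresponding group $\SO(p,q)$ or $\SO^*(2n)$, and let $\wG$ be the preimage of $G_0$ in $\Spin(m,\C)$. The index of $G$ in $\wG$ is $2$ if $G=\Spin(p,q)$ with $pq\neq0$, and is $1$ otherwise. Let $\sgn$ be the character of $\wG$ with kernel $G$. We identify Casselman--Wallach representations with their Harish-Chandra modules. A representation is \emph{genuine} if the element $-1\in\ker(\wG\to G_0)$ acts by $-1$.

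Let $\ckO$ be a nilpotent orbit in the dual Lie algebra, which is $\mathfrak{sp}(2n,\C)$ for $m$ odd and $\so(2n,\C)$ for $m$ even. It is \emph{very even} if all rows of its Young diagram have even length. Half the neutral element of an $\mathfrak{sl}_2$-triple for $\ckO$ is an infinitesimal character $\lambda\in\C^n$ for $\g$. The coordinates of $\lambda$, together with their negatives, form the union of the strings
\[
\bigl(\tfrac{r-1}2,\tfrac{r-3}2,\dots,\tfrac{1-r}2\bigr),\qquad r\text{ running over the rows of }\ckO .
\]
There is a unique maximal ideal $\cI\subset\mathrm U(\g)$ with infinitesimal character $\lambda$. Its associated variety is the closure of the Barbasch--Vogan dual $\cO$ of $\ckO$ \cite[Appendix]{BV85}. Write $\Unip(\wG)$ for the set of classes of irreducible genuine representations of $\wG$ annihilated by $\cI$, and define $\Unip(G)$ likewise. Write $\cO(\R)$ for the set of $\wG$-orbits in $\cO\cap\sqrt{-1}\,\g_\R^*$.

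\begin{theorem}\label{count}
(a) The set $\Unip(\wG)$ is empty unless every row length of $\ckO$ has even multiplicity.

\noindent (b) If every row length has even multiplicity, then
\[
\sharp\,\Unip(\wG)=\begin{cases}
1,&G=\Spin(p,q),\ |p-q|=1;\\
1,&G=\Spin(p,p),\ \ckO\text{ very even};\\
2,&G=\Spin(p,p),\ \ckO\text{ not very even};\\
\sharp\,\cO(\R),&G=\Spin^*(2n),\ \ckO\text{ very even};\\
0,&\text{otherwise}.
\end{cases}
\]
\end{theorem}

Suppose that the rows of $\ckO$ are $r_1,r_1,\dots,r_k,r_k$. Then $\ckO$ contains a regular nilpotent element of the Levi subalgebra dual to a Levi subalgebra $\fl\cong\prod_i\gl_{r_i}$ of $\g$. We may take $\lambda=\rho_\fl$, and $\cO$ is induced from the zero orbit of $\fl$ \cite[Appendix]{BV85}. Whenever the number in Theorem~\ref{count} is positive, we shall see that $\fl$ can be taken to be the complexified Lie algebra of a real Levi subgroup $L_0$ of $G_0$, isomorphic to $\prod_i\GL_{r_i}(\R)$ or to $\prod_i\GL_{r_i/2}(\mathbb H)$. Let $\wL\subset\wG$ be its preimage, and let $\wP$ be a parabolic subgroup with Levi factor $\wL$. For a genuine character $\chi$ of $\wL$ of finite order, put
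\[
I(\chi)=\Ind_{\wP}^{\wG}\chi\qquad(\text{normalized induction}).
\]
This representation is unitary, and its class does not depend on the choice of $\wP$.

\begin{theorem}\label{structure}
Assume that $\Unip(\wG)$ is nonempty.

\noindent (a) Let $G=\Spin(p,q)$. Every $I(\chi)$ is irreducible, and $\chi\mapsto I(\chi)$ is a bijection from the set of genuine finite order characters of $\wL$, modulo the normalizer of $\wL$, onto $\Unip(\wG)$.

\noindent (b) Let $G=\Spin^*(2n)$. Then $\chi$ is unique. For each $\bo\in\cO(\R)$, exactly one member $\pi_\bo$ of $\Unip(\wG)$ has wave front set $\overline\bo$. There are no other members, and $I(\chi)\cong\bigoplus_{\bo\in\cO(\R)}\pi_\bo$.
\end{theorem}

\begin{theorem}\label{twist}
Let $G=\Spin(p,q)$ and $\pi\in\Unip(\wG)$. If $p=q$ is odd, then $\pi\otimes\sgn\not\cong\pi$ and $\Unip(G)=\{\pi|_G\}$. Otherwise $\pi\otimes\sgn\cong\pi$, and $\pi|_G$ is the sum of two inequivalent irreducible representations. As $\pi$ varies, these summands list $\Unip(G)$ without repetition.
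\end{theorem}

Theorems~\ref{structure} and \ref{twist} have the following immediate consequence.

\begin{theorem}
Every member of $\Unip(\wG)$ or $\Unip(G)$ is unitarizable.
\end{theorem}

For $\Spin(m,\C)$, regarded as a real group, special unipotent representations are attached to pairs of orbits, one for each factor of $\g\times\g$.

\begin{theorem}\label{complex}
No special unipotent representation of $\Spin(m,\C)$ is genuine.
\end{theorem}

In each case a bound coming from $\cI$ meets an opposite bound coming from genuineness. In Sections~\ref{sec:spin} and \ref{sec:real} the bounds concern an operator $Q$ on $\pi\otimes S$, where $S$ is the spin representation. The maximality of $\cI$ makes its eigenvalues nonnegative, and genuineness makes one of its traces nonpositive. In Section~\ref{sec:quat} the bounds concern the order of vanishing of the numerator of a character.

Several ideas have precedents. Proposition~\ref{lower} sharpens, for the spin representation, the weak unipotence of $\cI$; see \cite{V84}, \cite[Proposition~5.10]{BV85} and \cite{MY}. That such properties depend only on the annihilator is noted in \cite[Proposition~4.13]{DM}, and our pairing of rows is of the kind used in \cite{B89}. The operator $Q$ goes back to Kostant \cite{Ko}. Its use on a smallest $K$-type is in the spirit of Parthasarathy's Dirac inequality and of Vogan's theory of lowest and fine $K$-types \cite{V81}. Reading the size of a representation from its character near the identity is due to Barbasch--Vogan \cite{BV80} and Joseph. The modules of Lemma~\ref{exist} are derived functor modules for the parabolic subalgebras used in \cite{BMSZ} (see also \cite{MT}), and we compute their cycles by the method of \cite{BB}.

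For $m=2$ we have $\lambda=0$ and $\wG$ is abelian, so the theorems hold by inspection. From now on $m\ge3$.

\section{Tensoring with the spin representation}\label{sec:spin}

We use standard orthonormal coordinates on weights, and write $\|\nu\|$ for the Euclidean norm and $|\nu|=\sum_i|\nu_i|$. Let $W$ be the Weyl group and $\rho$ the half sum of the positive roots $\Delta^+$. When $\fl$ is defined, we choose the coordinates so that it is the standard subalgebra $\prod_i\gl_{r_i}$.

We first record why the representations to be constructed are special unipotent. Let $X$ be a partial flag variety of $\g$ with Levi type $\fl$, and let $D_X$ be its ring of differential operators on half densities.

\begin{lemma}\label{unip}
If $\mathrm U(\g)$ acts on a module through $D_X$, then $\cI$ annihilates every irreducible subquotient of that module. In particular this holds for $I(\chi)$.
\end{lemma}
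\begin{proof}
The kernel of $\mathrm U(\g)\to D_X$ has infinitesimal character $\rho_\fl$. Its associated variety is the moment map image of $T^*X$, namely $\overline\cO$ \cite{BB}. A primitive ideal containing this kernel is therefore contained in $\cI$ and has the same associated variety. It equals $\cI$, since a proper inclusion of prime ideals lowers the Gelfand--Kirillov dimension of the quotient \cite{Ja}.
\end{proof}

\subsection{The lower bound}

Let $S$ be an irreducible module for the Clifford algebra of $\C^m$. Its weights are the vectors $(\pm\half,\dots,\pm\half)$, each with multiplicity one. As a $\g$-module it is irreducible for $m$ odd, and has two irreducible summands for $m$ even. Write $S_\gamma$ for the summand containing the weight $\gamma$. When $\fl$ is defined, call $\gamma$ \emph{central} if it is constant on each block of $\fl$.

For a $\g$-module $\pi$, define operators on $\pi\otimes S$ by
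\[
\Omega=\sum_aX_a\otimes X^a,\qquad Q=2\Omega+|\rho|,
\]
where $(X_a)$ and $(X^a)$ are dual bases of $\g$. The Casimir element acts on $S$ by $n/4+|\rho|$. Hence, if $\pi$ has infinitesimal character $\lambda$, then $Q$ acts on a subquotient of infinitesimal character $\lambda'$ by the scalar
\begin{equation}\label{eigen}
\|\lambda'\|^2-\|\lambda\|^2-n/4 .
\end{equation}

\begin{proposition}\label{lower}
Let $\pi$ be a $\g$-module annihilated by $\cI$.

\noindent (a) All eigenvalues of $Q$ on $\pi\otimes S$ are nonnegative. They are positive if some row length of $\ckO$ has odd multiplicity.

\noindent (b) Suppose that all multiplicities are even, and let $S'$ be an irreducible summand of $S$. If $\lambda'$ occurs in $\pi\otimes S'$ and \eqref{eigen} vanishes, then $\lambda'\in W(\rho_\fl+\gamma)$ for a central weight $\gamma$ of $S'$.
\end{proposition}
\begin{proof}
Let $V$ be any nonzero module with infinitesimal character $\lambda$. Since $\cI$ is the only maximal ideal with this infinitesimal character, $\Ann V\subset\cI\subset\Ann\pi$. So $\Ann(V\otimes S')\subset\Ann(\pi\otimes S')$, and every infinitesimal character in $\pi\otimes S'$ occurs in $V\otimes S'$.

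Take for $V$ a generalized Verma module induced from a character of a Levi subalgebra $\mathfrak m$, with highest weight $\mu-\rho$, where $\mu\in W\lambda$. Then $V\otimes S'$ has a filtration whose quotients have infinitesimal characters $\mu+\gamma$, with $\gamma$ an $\mathfrak m$-dominant weight of $S'$. The corresponding values of \eqref{eigen} are $2\langle\mu,\gamma\rangle$. It remains to choose $\mu$ well.

For integers $a\ge b\ge-1$ of the same parity, consider the (possibly empty) string
\[
[a,b]=\bigl(\tfrac{a-1}2,\tfrac{a-3}2,\dots,\tfrac{1-b}2\bigr).
\]
Its sum is $(a^2-b^2)/8$, and its initial partial sums are nonnegative. On a $\gl$-block, a dominant $\gamma$ has the form $(\half,\dots,\half,-\half,\dots,-\half)$. So a $\gl$-block on which $\mu=[a,b]$ contributes to $2\langle\mu,\gamma\rangle$ the amount
\begin{equation}\label{block}
2\cdot(\text{an initial partial sum})-\tfrac{a^2-b^2}8\ \ge\ -\tfrac{a^2-b^2}8 .
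\end{equation}

If all multiplicities are even, take $\mathfrak m=\fl$ and $\mu=\rho_\fl$. The blocks are the $[r_i,r_i]$, whose proper nonempty initial partial sums are positive. Thus $\langle\mu,\gamma\rangle\ge0$, with equality only for central $\gamma$. This proves (b), and (a) in this case.

Now suppose that some multiplicity is odd. Rows of the same parity as $m$ always come in equal pairs $(r,r)$, and we give each pair the $\gl$-block $[r,r]$. Let $a_1\ge a_2\ge\cdots$ be the remaining rows. If $m$ is odd, append a $0$ if necessary so that the list is $a_1,\dots,a_{2l+1}$. If $m$ is even, the list is $a_1,\dots,a_{2l}$, and we put $a_{2l+1}=-1$. Complete $\mu$ by the $\gl$-blocks
\[
[a_2,a_3],\ [a_4,a_5],\ \dots,\ [a_{2l},a_{2l+1}],
\]
followed by a block $\so(a_1+1)$ carrying its own $\rho$. Then $\mu\in W\lambda$. The last block contributes exactly $a_1^2/8$ if $m$ is odd, and $(a_1^2-1)/8$ if $m$ is even. In both cases \eqref{block} gives
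\[
16\langle\mu,\gamma\rangle\ \ge\ a_1^2-a_2^2+a_3^2-\cdots,
\]
where only the actual rows appear on the right. This alternating sum is positive, because the $a_i$ do not fall into equal pairs.
\end{proof}

\subsection{The trace}

Let $G=\Spin(p,q)$. Let $\wK\subset\wG$ be the preimage of $\mathrm S(\mathrm O(p)\times\mathrm O(q))$, and let $K=\wK\cap G$ be its identity component. The Cartan decomposition $\g=\fk\oplus\fs$ splits $\Omega$ as $\Omega_\fk+\Omega_\fs$. Here $\fk=\so(p)\oplus\so(q)$ has rank $n'=\lfloor p/2\rfloor+\lfloor q/2\rfloor$. We identify $K$-types with their highest weights.

Let $\pi$ be an irreducible genuine representation of $\wG$. Every coordinate of every $K$-type of $\pi$ lies in $\half+\Z$. Choose a $K$-type $\tau$ of $\pi$ with $|\tau|$ minimal, and move each coordinate of $\tau$ by $\half$ towards $0$. The result $\tau'$ is again dominant; this is where genuineness enters. Put
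\[
E=\Hom_K(\tau',\pi\otimes S).
\]

\begin{lemma}\label{scalar}
The space $E$ is nonzero and finite-dimensional, and $2\Omega_\fk$ acts on it by the scalar $-|\tau|-2|\rho_\fk|$.
\end{lemma}
\begin{proof}
The weights of $S|_K$ are the vectors $(\pm\half,\dots,\pm\half)\in\R^{n'}$, and its irreducible summands are minuscule. So $\tau'$ occurs in $\sigma\otimes S$ exactly when $\sigma-\tau'$ is one of these weights. This holds for $\sigma=\tau$. If it holds for a $K$-type $\sigma$ of $\pi$, then $|\sigma_i|\le|\tau'_i|+\half=|\tau_i|$ for all $i$, and minimality forces equality throughout.

The Casimir element of $\fk$ acts on a $K$-type $\sigma$ by $c(\sigma)=\sum_i\bigl(\sigma_i^2+2\rho_{\fk,i}|\sigma_i|\bigr)$, and on $S$ by $n'/4+|\rho_\fk|$. Hence $c(\sigma)=c(\tau)$ for every $\sigma$ that contributes to $E$, and on $E$ we have
\[
2\Omega_\fk=c(\tau')-c(\tau)-n'/4-|\rho_\fk|=-|\tau|-2|\rho_\fk| .\qedhere
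\]
\end{proof}

In the Clifford algebra, let $\omega$ be the product of an orthonormal basis of the first summand of $\C^m=\C^p\oplus\C^q$. It is invertible, commutes with $\fk$, and anticommutes with $\fs$. Moreover,
\begin{equation}\label{omega}
\omega g=\sgn(g)\,g\omega\qquad(g\in\wK).
\end{equation}
Write $\epsilon_j\in\{0,1\}$ for the parity of $j$.

\begin{proposition}\label{upper}
The average of the eigenvalues of $Q$ on $E$ is
\[
\frac{\epsilon_m-(p-q)^2}{8}-|\tau'| .
\]
\end{proposition}
\begin{proof}
The operator $1\otimes\omega$ acts invertibly on $E$ and anticommutes with $\Omega_\fs$. So $\Omega_\fs$ has trace zero on $E$. By Lemma~\ref{scalar}, the average is $|\rho|-2|\rho_\fk|-n'/2-|\tau'|$. Now substitute $8|\rho_{\so(j)}|=j(j-2)+\epsilon_j$ and $2n'=m-\epsilon_p-\epsilon_q$.
\end{proof}

\subsection{Complex spin groups}

\begin{proof}[Proof of Theorem~\ref{complex}]
Let $\pi$ be a genuine special unipotent representation. Here $K$ is the compact form of $\Spin(m,\C)$, and $\fk$ is the diagonal in $\g\times\g$. Lemma~\ref{scalar} holds with the same proof, and $\rho_\fk=\rho$. The two copies of $\g$ give $K$-equivariant operators $Q_1$ and $Q_2$ on $\pi\otimes S$, with $Q_1+Q_2=2\Omega_\fk+2|\rho|$. This sum acts on $E$ by $-|\tau|<0$. But both operators have nonnegative trace on $E$, by Proposition~\ref{lower}.
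\end{proof}

\section{Genuine special unipotent representations of real spin groups}\label{sec:real}

In this section $G=\Spin(p,q)$. Consider the exact functor
\[
\Phi(\pi)=(\pi\otimes S)^{\wK}.
\]

\begin{lemma}\label{fine}
Let $\pi\in\Unip(\wG)$. Then $|p-q|\le1$, and all row lengths of $\ckO$ have even multiplicity. Moreover $\Phi(\pi)\neq0$, and $0$ is the only eigenvalue of $Q$ on $\Phi(\pi)$.
\end{lemma}
\begin{proof}
The eigenvalues of $Q$ on $E$ are nonnegative by Proposition~\ref{lower}. Their average is nonpositive by Proposition~\ref{upper}, as $p-q\equiv m\pmod 2$. So they all vanish. It follows that the multiplicities are even, that $(p-q)^2=\epsilon_m$, and that $\tau'=0$. Thus $E=(\pi\otimes S)^K$. By \eqref{omega}, $1\otimes\omega$ exchanges the two eigenspaces of $\wK/K$ on $E$, and one of them is $\Phi(\pi)$.
\end{proof}

We may now assume that $G$ is split and that the multiplicities are even. Then $L_0\cong\prod_i\GL_{r_i}(\R)$ exists as a standard Levi subgroup. Let $MA$ be the preimage in $\wG$ of the split torus $(\R^\times)^n$, with $M$ finite and $A\cong\R^n$. It is abelian, since it lies in a complex torus, and $M$ has order $2^{n+1}$. The $2^n$ weights of $S$ have distinct restrictions to $M$, so they give all of its genuine characters. The genuine principal series are therefore
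\[
J(\gamma,\nu)=\Ind_B^{\wG}\bigl(e^{-\gamma}|_M\otimes e^\nu\bigr),\qquad \gamma\text{ a weight of }S,\quad\nu\in\C^n,
\]
where $B\supset MA$ is a Borel subgroup. We use two standard facts \cite[Chapter~4]{V81}. Every irreducible genuine representation embeds in some $J(\gamma,\nu)$, and the composition factors of $J(\gamma,\nu)$ depend only on the $W$-orbit of $(\gamma,\nu)$.

\begin{lemma}\label{line}
The space $\Phi(J(\gamma,\nu))$ is a line. It lies in $J(\gamma,\nu)\otimes S_\gamma$, and the center of $\mathrm U(\g)$ acts on it by the infinitesimal character $\nu+\gamma$.
\end{lemma}
\begin{proof}
The module $J(\gamma,\nu)\otimes S$ has a filtration with quotients $\Ind_B^{\wG}(e^{\delta-\gamma}|_M\otimes e^{\nu+\delta})$, one for each weight $\delta$ of $S$. By Frobenius reciprocity, only the quotient with $\delta=\gamma$ has $\wK$-fixed vectors, and these form a line.
\end{proof}

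For a central weight $\gamma$, the character $e^\gamma$ extends to $\wL$. Put $\chi_\gamma=|e^\gamma|\,e^{-\gamma}$, a genuine character of finite order. Changing the sign of $\gamma$ on a block multiplies $\chi_\gamma$ by the sign of the determinant of that block. So every genuine character of $\wL$ of finite order is of this form.

\begin{lemma}\label{irred}
For central $\gamma$, the representation $I(\chi_\gamma)$ is irreducible and belongs to $\Unip(\wG)$. It is the only composition factor of $J(\gamma,\rho_\fl)$ not killed by $\Phi$.
\end{lemma}
\begin{proof}
By induction in stages, $I(\chi_\gamma)$ is a quotient of $J(\gamma,\rho_\fl)$. By Lemmas~\ref{unip} and \ref{fine}, none of its composition factors is killed by $\Phi$. By Lemma~\ref{line}, $J(\gamma,\rho_\fl)$ has only one such factor.
\end{proof}

\begin{lemma}\label{exhaust}
Every $\pi\in\Unip(\wG)$ is isomorphic to some $I(\chi_\gamma)$.
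\end{lemma}
\begin{proof}
Embed $\pi$ in $J(\delta,\nu)$, so that $\nu\in W\rho_\fl$. By Lemmas~\ref{fine} and \ref{line}, $\Phi(\pi)$ is the line $\Phi(J(\delta,\nu))$, and $Q$ vanishes on it. Proposition~\ref{lower}(b) now gives $\nu+\delta\in W(\rho_\fl+\gamma)$ for a central weight $\gamma$ of $S_\delta$.

Put $f(t)=\sum_it^{2\delta_i\nu_i}$. The orbit $W\nu$ determines $f(t)+f(t^{-1})$, and the orbit $W(\nu+\delta)$ determines $t^{1/2}f(t)+t^{-1/2}f(t^{-1})$. Together they determine $f$. So the pairs $(\delta,\nu)$ and $(\gamma,\rho_\fl)$ have the same $f$, which means that a signed permutation carries one to the other. It lies in $W$ because $S_\delta=S_\gamma$. Hence $\pi$ is a composition factor of $J(\gamma,\rho_\fl)$, and Lemma~\ref{irred} applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{count}, \ref{structure} and \ref{twist} for $G=\Spin(p,q)$]
Let $\gamma$ and $\gamma'$ be central. Reverse and negate the blocks on which they differ. This signed permutation normalizes $\fl$, fixes $\rho_\fl$ and takes $\gamma$ to $\gamma'$. If $S_\gamma=S_{\gamma'}$, it lies in $W$. Then $\chi_\gamma$ and $\chi_{\gamma'}$ are conjugate under the normalizer of $\wL$, and so $I(\chi_\gamma)\cong I(\chi_{\gamma'})$. Conversely, $\pi=I(\chi_\gamma)$ determines $S_\gamma$ as the only summand $S'$ with $(\pi\otimes S')^{\wK}\ne0$.

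Thus both $\Unip(\wG)$ and the set of conjugacy classes of characters $\chi$ are in bijection with the summands of $S$ that contain a central weight. There are two such summands if $m$ is even and some $r_i$ is odd, and one otherwise. With Lemma~\ref{fine}, this proves Theorems~\ref{count} and \ref{structure}.

By \eqref{omega}, if $\pi$ corresponds to $S'$, then $\pi\otimes\sgn$ corresponds to $\omega S'$. These summands differ exactly when $p$ and $q$ are both odd. Theorem~\ref{twist} follows by Clifford theory for a subgroup of index two.
\end{proof}

\begin{remark}
Unlike \cite[Section~3]{BMSZ}, this argument makes no use of wave front cycles. In the real case the cycle of $I(\chi)$ need not be the sum of all real forms of $\cO$, although it is stated to be so there. For $\Spin(3,2)\cong\mathrm{Sp}(4,\R)$ and $\ckO=(2,2)$, the nilradical of the Lie algebra of $\wP$ meets only one of the three real forms (see \cite{Mat}).
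\end{remark}

\section{Genuine special unipotent representations of quaternionic spin groups}\label{sec:quat}

In this section $G=\wG=\Spin^*(2n)$. Put
\[
d=\sharp\Delta^+-\half\dim\cO,
\]
and write $\ord N$ for the order of vanishing at $0$ of an analytic function $N$ on $\C^n$.

\subsection{Two elementary inequalities}

\begin{lemma}\label{cheb}
Let $N=\sum_{\mu\in W\lambda}a_\mu e^\mu$ be nonzero. Assume that for some $s\ge0$:
\begin{itemize}
\item whenever $a_\mu\ne0$, we have $\mu_i\in\Z$ for $i\le2s$ and $\mu_i\in\half+\Z$ for $i>2s$;
\item the product $\prod_{i>2s}\mu_i$ is the same for all these $\mu$;
\item for each $j\le s$, the function $N$ changes sign when $x_{2j-1}$ and $x_{2j}$ are both negated.
\end{itemize}
Then $\ord N\le2|\lambda|-n/2$.
\end{lemma}
\begin{proof}
Split $N$ into components that are even or odd in each variable. Each component has order at least $\ord N$. A nonzero component is odd in exactly $s$ of the first $2s$ variables. The operator $\prod_{i>2s}\partial/\partial x_i$ multiplies $N$ by a nonzero scalar, and reverses the parity in each of the other variables. So some nonzero component $N'$ is even in at least half of those other variables. Let $\Sigma$ consist of the $i\le2s$ for which $N'$ is odd in $x_i$ and the $i>2s$ for which it is even. Then $\sharp\Sigma\ge n/2$.

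Put $u=\sinh(x/2)$ and $v=\cosh(x/2)$, so that $e^{\pm bx}=(v\pm u)^{2b}$ and $v^2=1+u^2$. Let $b\ge0$. If $b\in\Z$, then $\cosh bx$ is a polynomial in $u$ of degree $2b$, and $\sinh bx$ is $v$ times a polynomial of degree at most $2b-1$. If $b\in\half+\Z$, the same holds with $\cosh$ and $\sinh$ exchanged. Therefore
\[
N'=P(u_1,\dots,u_n)\prod_{i\in\Sigma}v_i,\qquad\deg P\le2|\lambda|-\sharp\Sigma,
\]
for a nonzero polynomial $P$. The $u_i$ are local coordinates at $0$ and the $v_i$ are units, so $\ord N'\le\deg P$.
\end{proof}

\begin{lemma}\label{dim}
If $\ckO$ has $h$ rows of odd length, then $d\ge2|\lambda|-n/2+h/4$.
\end{lemma}
\begin{proof}
Let $b_1\ge b_2\ge\cdots$ be the rows of $\ckO$ and $c_1\ge c_2\ge\cdots$ the columns of $\cO$. The diagram of $\cO$ is the $D$-collapse of the transpose of $\ckO$, so $\delta_j=\sum_{i\le j}(c_i-b_i)\ge0$ for all $j$. By \cite[Section~6.1]{CM} and the description of $\lambda$,
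\[
2n+4d=2(\dim\g-\dim\cO)=\sum_jc_j^2-\sum_{j\text{ odd}}(c_j-c_{j+1}),\qquad 8|\lambda|+h=\sum_jb_j^2 .
\]
Summation by parts gives
\[
\sum_j(c_j^2-b_j^2)=\sum_j\delta_j\,(c_j-c_{j+1}+b_j-b_{j+1})\ \ge\ \sum_j\delta_j\,(c_j-c_{j+1}).
\]
So it suffices to show that $\delta_j\neq0$ when $j$ is odd and $c_j>c_{j+1}$.

Suppose that $\delta_j=0$. Then $b_j\ge c_j>c_{j+1}\ge b_{j+1}$. Even rows of $\ckO$ have even multiplicity, so an even number of $b_1,\dots,b_j$ are even, and $b_1+\dots+b_j$ is odd. Even rows of $\cO$ also have even multiplicity, so $c_{2i}+c_{2i+1}$ is even for all $i$. Thus $c_1+\dots+c_j=2n-\sum_{i>j}c_i$ is even, which contradicts $\delta_j=0$.
\end{proof}

\subsection{Numerators of characters}

We need four classical facts about the character $\Theta_\Pi$ of a virtual representation $\Pi$ with infinitesimal character $\lambda$. A \emph{chamber} is a connected component of the complement of the real root hyperplanes in a Cartan subalgebra of $\g_\R$.

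\begin{enumerate}
\item[(C1)] (Harish-Chandra; see \cite{Kn,HS}.) For each chamber $C$ there is a \emph{numerator} $N_C=\sum_{\mu\in W\lambda}a_\mu e^\mu$, with constant coefficients, such that
\[
\Theta_\Pi(\exp x)\prod_{\alpha\in\Delta^+}\bigl(e^{\alpha(x)/2}-e^{-\alpha(x)/2}\bigr)=N_C(x)
\]
for all $x\in C$ with $\exp x$ regular.

\item[(C2)] (Casselman, Hecht--Schmid \cite[Sections~2, 3]{HS}.) The Jacquet module of an irreducible $\pi$ is a nonzero $\g$-module of finite length, annihilated by $\Ann\pi$, whose composition factors are highest weight modules. The Weyl numerator of its formal character is $N_C$, for a suitable chamber $C$ of a maximally split Cartan subalgebra.

\item[(C3)] (Barbasch--Vogan \cite{BV80}, Schmid--Vilonen \cite{SV}.) Let $\Pi$ be a combination of irreducible representations annihilated by $\cI$. As $t\to0^+$, the distribution $t^{\dim\cO/2}\,\Theta_\Pi(\exp tx)$ tends to the Fourier transform of a combination of the Liouville measures of the orbits in $\cO(\R)$. This combination is the wave front cycle $\WF(\Pi)$. For irreducible $\Pi$ it is nonzero, its support is the wave front set, and it matches the associated cycle under the Kostant--Sekiguchi correspondence.

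\item[(C4)] (Barbasch \cite{B00}.) The coefficient of $\bo$ in $\WF(I(\chi))$ is the number of points in the fiber, over a point of $\bo$, of the moment map $T^*(\wG/\wP)\to\sqrt{-1}\,\g_\R^*$.
\end{enumerate}

\begin{lemma}\label{veryeven}
If $\Unip(G)$ is nonempty, then $\ckO$ is very even.
\end{lemma}
\begin{proof}
Let $C$ be as in (C2). A minimal Levi subgroup of $G_0$ is $\GL_1(\mathbb H)^{\lfloor n/2\rfloor}$, times $\SO^*(2)$ if $n$ is odd. Each factor $\GL_1(\mathbb H)$ carries a \emph{pair} of coordinates $(x,y)$, with real root $x+y$. We claim that the numerator $N_C$ of every genuine virtual representation with infinitesimal character $\lambda$ satisfies:
\begin{itemize}
\item[$(*)$] the integer coordinates of any exponent $\mu$ fill a set of pairs, and negating one of these pairs changes the sign of $a_\mu$.
\end{itemize}
By the Langlands classification \cite{Kn}, it is enough to check this for a representation induced from $F_1\otimes\dots\otimes F_t\otimes\sigma$. Here the $F_j$ are irreducible representations of $\GL_1(\mathbb H)$, and $\sigma$ is a genuine discrete series or limit of discrete series of $\Spin^*(2n-4t)$. The infinitesimal character of $\sigma$ has all its coordinates in $\half+\Z$. That of $F_j$ is some $(\xi,\eta)$ with $\xi-\eta\in\Z$, and $F_j$ has numerator $f_j=e^{\xi x+\eta y}-e^{\eta x+\xi y}$. By the induced character formula \cite[Chapter~X]{Kn}, $N_C$ is a signed sum over the ways of assigning pairs to the $F_j$. Each term is the product of a numerator of $\sigma$ with the factors
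\[
f_j(x,y)+f_j(-y,-x)=2\sinh(\xi x+\eta y)-2\sinh(\eta x+\xi y).
\]
These factors are odd in $(x,y)$, and $(*)$ follows.

Now let $\pi\in\Unip(G)$. Choose a coset of the root lattice that contains an exponent of its numerator $N_C$, and let $N\neq0$ be the part of $N_C$ with exponents in that coset. By (C2), $N$ is a sum of numerators of simple highest weight modules with annihilator $\cI$. Such a module has Gelfand--Kirillov dimension $\half\dim\cO$ \cite{Ja}. So its formal character at $tx$, for $x$ strictly dominant, is $O(t^{-\dim\cO/2})$ as $t\to0^+$. Hence $\ord N\ge d$.

Within the coset, the positions of the integer coordinates are fixed, and $\sum_i\mu_i$ is fixed modulo $2$. Modulo $2$, this sum is $|\lambda|$ minus the number of negative non-integer coordinates. So the product of the non-integer coordinates is constant. Negating a pair of integer coordinates preserves the coset. By $(*)$, Lemma~\ref{cheb} therefore applies to $N$ after reordering the variables, and gives $d\le2|\lambda|-n/2$. By Lemma~\ref{dim}, $\ckO$ has no odd rows.
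\end{proof}

For the rest of the section, $\ckO$ is very even.

\begin{lemma}\label{inject}
The map $\WF$ is injective on the linear span of $\Unip(G)$.
\end{lemma}
\begin{proof}
Suppose that $\WF(\Pi)=0$. By (C1) and (C3), $\ord N_C>d$ for every chamber $C$. All $\mu\in W\lambda$ have coordinates in $\half+\Z$, with the same product. So Lemma~\ref{cheb} (with $s=0$) and Lemma~\ref{dim} force $N_C=0$. The Cartan subgroups $(\C^\times)^t\times\mathrm U(1)^{n-2t}$ of $\SO^*(2n)$ are connected, so every regular element of $G$ has the form $\pm\exp x$ with $x$ in a chamber. As $\Pi$ is genuine, $\Theta_\Pi$ vanishes on the regular set, and $\Pi=0$.
\end{proof}

\subsection{Construction of the representations}

Identify $\g^*$ with $\g$. The diagram of $\cO$ is the transpose of that of $\ckO$, so $\cO$ is an even orbit. The Jacobson--Morozov parabolic subalgebra $\mathfrak q_e$ of an element $e\in\cO$ has Levi factor $\prod_i\gl_{r_i}$, and $\cO$ is its Richardson orbit. So this Levi factor is conjugate to $\fl$. Let $X$ be the variety of conjugates of $\mathfrak q_e$. The centralizer of $e$ normalizes $\mathfrak q_e$. Hence the moment map $T^*X\to\overline\cO$ is an isomorphism over $\cO$, with inverse $e\mapsto(\mathfrak q_e,e)$.

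\begin{lemma}\label{exist}
For each $\bo\in\cO(\R)$ there is a representation $\pi_\bo\in\Unip(G)$ with $\WF(\pi_\bo)=\bo$.
\end{lemma}
\begin{proof}
Let $K$ be a maximal compact subgroup of $G$, with Cartan decomposition $\g=\fk\oplus\fs$. Let $\bo'=K_\C\cdot e\subset\fs$ be the Kostant--Sekiguchi image of $\bo$. Then $\mathfrak q_e$ is stable under the Cartan involution, so $Y=K_\C\cdot\mathfrak q_e$ is closed in $X$. The conormal bundle $T_Y^*X$ is irreducible of dimension $\dim X=\dim\bo'$, and it contains $(\mathfrak q_e,e)$. So its moment map image is $\overline{\bo'}$.

All coordinates of $\rho-\rho_\fl$ lie in $\half+\Z$. Hence the canonical bundle of $X$ has an equivariant square root $\mathcal L$, on which $-1$ acts by $-1$. Let $\mathcal M=\mathcal H_Y^{\operatorname{codim}Y}(\mathcal L)$ be its local cohomology sheaf along $Y$, and put $\pi_\bo=H^0(X,\mathcal M)$. This is a genuine Harish-Chandra module on which $\mathrm U(\g)$ acts through $D_X$.

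For the filtration by order of pole, $\gr\mathcal M$ is a line bundle on $T_Y^*X$. The spectral sequence
\[
H^i(T^*X,\gr\mathcal M)\ \Longrightarrow\ \gr H^i(X,\mathcal M)
\]
consists of finitely generated $\mathrm S(\g)$-modules supported on $\overline{\bo'}$. Over $\bo'$ the moment map is an isomorphism, so there the first page is a line bundle placed in degree $0$, and the differentials vanish. Thus the associated cycle of $\pi_\bo$ is $\bo'$ with multiplicity one. By Lemma~\ref{unip} and (C3), every composition factor lies in $\Unip(G)$ and contributes to this cycle. So $\pi_\bo$ is irreducible, and $\WF(\pi_\bo)=\bo$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{count} and \ref{structure} for $G=\Spin^*(2n)$]
By Lemma~\ref{veryeven} we may assume that $\ckO$ is very even. By Lemmas~\ref{inject} and \ref{exist}, the $\pi_\bo$ form a basis of the span of $\Unip(G)$. So they are exactly its members, and Theorem~\ref{count} follows.

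Suppose that $\cO(\R)\neq\emptyset$. For $e\in\cO\cap\sqrt{-1}\,\g_\R$, the subalgebra $\mathfrak q_e$ is defined over $\R$. It provides $\wP$, with $L_0\cong\prod_i\GL_{r_i/2}(\mathbb H)$. The group $L_0$ is connected and simply connected, so $\wL\cong L_0\times\{\pm1\}$ and $\chi$ is unique. Real parabolic subalgebras that are conjugate over $\C$ are conjugate under $G$. So for every such $e$, the single point $(\mathfrak q_e,e)$ of the complex fiber lies in $T^*(\wG/\wP)$. By (C4),
\[
\WF(I(\chi))=\sum_{\bo\in\cO(\R)}\bo .
\]
Lemmas~\ref{unip} and \ref{inject} now show that the composition factors of $I(\chi)$ are the $\pi_\bo$, each occurring once. Being unitary, $I(\chi)$ is their direct sum.
\end{proof}

\end{document}
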